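\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\partial\overline{\partial}}

\begin{document}

\noindent{\LARGE Balanced metrics on all generalized Cartan-Hartogs domains and on strictly pseudoconvex domains\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Abstract}\quad
Donaldson approximated metrics of constant scalar curvature on compact polarized manifolds by balanced metrics. On bounded domains, balanced metrics have so far come from homogeneity or from explicit kernel formulas. Feng and Tu showed that the canonical metric $g(\mu)$ of a generalized Cartan-Hartogs domain has a balanced multiple exactly when a polynomial identity holds, and this identity excludes most bases. We prove a noncompact version of Donaldson's theorem. It implies that every generalized Cartan-Hartogs domain carries complete invariant balanced metrics for all large weights, converging to the K\"ahler-Einstein metric. It also implies that the potential of $g(\mu)$ is a limit of balanced potentials if and only if the first of the Feng-Tu equations holds. Finally, we obtain complete balanced metrics of every large weight on each smoothly bounded strictly pseudoconvex domain, and we show that in dimension at least two they are not unique, even on the ball.

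\smallskip
\noindent\textbf{Keywords}\quad Balanced metrics $\cdot$ Bergman kernels $\cdot$ Cartan-Hartogs domains $\cdot$ K\"ahler-Einstein metrics $\cdot$ Strictly pseudoconvex domains

\section{Introduction}

Donaldson \cite{Do} proved that a K\"ahler metric of constant scalar curvature on a compact polarized manifold with discrete automorphism group is a limit of balanced metrics. His proof combines the expansion of the Bergman kernel with a finite dimensional moment map argument. Arezzo-Loi \cite{AL} and Engli\v{s} \cite{En} carried the notion of a balanced metric over to noncompact manifolds, where the relevant Hilbert spaces have infinite dimension.

Let $D\subset\C^n$ be a bounded domain. A strictly plurisubharmonic function $\varphi$ on $D$ defines a metric $g_\varphi$, with $|v|^2=\sum\varphi_{i\bar j}v_i\overline{v_j}$, and a volume form
$$dV_\varphi=\frac1{n!}\Big(\frac{\sqrt{-1}}{2\pi}\ddb\varphi\Big)^n=\pi^{-n}\det(\varphi_{i\bar j})\,dm,$$
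where $dm$ is Lebesgue measure. Write $\mathcal H_\alpha(\varphi)$ for the space of holomorphic functions in $L^2(e^{-\alpha\varphi}dV_\varphi)$ and $K_\alpha$ for its reproducing kernel. Rawnsley's $\eps$-function is
$$\eps_\alpha(\varphi)(x)=e^{-\alpha\varphi(x)}K_\alpha(x,\overline x).$$
Adding the real part of a holomorphic function to $\varphi$ does not change it. So it depends only on $g_\varphi$ when $D$ is simply connected.

\begin{Definition}
We call $\alpha g_\varphi$ \emph{balanced} when $\eps_\alpha(\varphi)$ is a positive constant.
\end{Definition}

For the potential $-\ln(1-\|x\|^2)$ on the unit ball $\B^n$ and $\alpha>n$, the constant is
$$c_\alpha:=(\alpha-1)(\alpha-2)\cdots(\alpha-n).$$
Every bounded homogeneous domain carries balanced metrics (Loi-Mossa \cite{LM}). Nonhomogeneous examples were found in the following class.

For $1\le j\le k$, let $\Omega_j\subset\C^{d_j}$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, with rank $r_j$, multiplicities $a_j,b_j$, genus $p_j$ and generic norm $N_j$. Its Hua polynomial is $\chi_j(s)=\prod_{i=1}^{r_j}(s+1+(i-1)a_j/2)_{1+b_j+(r_j-i)a_j}$, where $(s)_m=s(s+1)\cdots(s+m-1)$. Given $d_0\geq1$ and $\mu_j>0$, put
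$$\Omega=\prod_{j=1}^k\Omega_j,\qquad N(z)=\prod_{j=1}^kN_j(z_j,\overline{z_j})^{\mu_j},\qquad d=\sum_{j=1}^kd_j,\qquad n=d+d_0.$$
The generalized Cartan-Hartogs domain and the potential of its canonical metric $g(\mu)=g_\Phi$ are
$$\Omega^{\B^{d_0}}(\mu)=\{(z,w)\in\Omega\times\C^{d_0}:\|w\|^2<N(z)\},\qquad \Phi=-\ln\big(N(z)-\|w\|^2\big).$$
Loi and Zedda settled the case of an irreducible base in 2012.

\begin{Theorem}[Loi-Zedda \cite{LZ}]
For $k=1$, the metric $\alpha g(\mu)$ is balanced exactly when $\Omega=\B^d$, $\mu=1$ and $\alpha>n$.
\end{Theorem}

In 2014, Feng and Tu found that reducible bases behave differently.

\begin{Theorem}[Feng-Tu \cite{FT}]\label{Th:FT}
The metric $\alpha g(\mu)$ is balanced exactly when $\alpha>n$, $\alpha>(p_j-1)/\mu_j$ for all $j$, and
\begin{equation}\label{FT}
\prod_{j=1}^k\mu_j^{-d_j}\chi_j(\mu_jx-p_j)=(x-1)(x-2)\cdots(x-d).
\end{equation}
This forces each $\Omega_j$ to be a ball, $\Omega_{III}(2)$, or $\Omega_{IV}(m)$ with $m\geq5$ odd.
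\end{Theorem}

They also listed the solutions with $k=2$. Bi-Feng-Su-Tu \cite{BFST} extended the criterion to the potentials $\Phi-\sum\nu_j\mu_j\ln N_j$, where it is again a polynomial identity. Bi-Feng-Tu \cite{BFT} treated the Fock-Bargmann-Hartogs domains. These papers decide whether a given explicit metric is balanced. Existence without an explicit formula was proved by J.~Sun and S.~Sun \cite{SS} for a related model problem on $\C$. For smoothly bounded strictly pseudoconvex domains, the questions of existence and uniqueness were raised by Engli\v{s} \cite{En}. They are recorded as open by Bommier-Hato, Engli\v{s} and Youssfi \cite[Section 5]{BEY}, and we know of no later solution.

Our aim is to obtain existence with no condition on the base or on $\mu$. Let $C_b^\infty(g)$ be the Fr\'echet space of real functions that are bounded together with each of their covariant derivatives.

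\begin{Definition}
A potential $\phi$ is a \emph{limit of balanced potentials} if for all large real $\alpha$ there are $u_\alpha\in C_b^\infty(g_\phi)$ such that $\eps_\alpha(\phi+u_\alpha)$ is a positive constant, and $u_\alpha\to0$ in $C_b^\infty(g_\phi)$ as $\alpha\to\infty$.
\end{Definition}

The convergence is uniform on all of $D$, so the balanced metrics are complete for large $\alpha$ if $g_\phi$ is. By Cheng-Yau \cite{CY} and Mok-Yau \cite{MY}, a bounded pseudoconvex domain has a unique complete K\"ahler-Einstein metric with $\mathrm{Ric}=-(n+1)g$. We denote by $\phi_{KE}$ its potential $\frac1{n+1}\ln\det(g_{i\bar j})$. Our main result is the following.

\begin{Theorem}\label{Th:A}
Let $D=\Omega^{\B^{d_0}}(\mu)$, where $k$, the factors $\Omega_j$, $d_0$ and $\mu$ are arbitrary.

$(i)$ The potential $\phi_{KE}$ is a limit of balanced potentials, and the $u_\alpha$ can be taken invariant under $\mathrm{Aut}(D)$. In particular, for every large $\alpha$ the domain $D$ carries a complete $\mathrm{Aut}(D)$-invariant balanced metric $\alpha g_{\phi_{KE}+u_\alpha}$.

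$(ii)$ The canonical potential $\Phi$ is a limit of balanced potentials if and only if
\begin{equation}\label{one}
\sum_{j=1}^k\frac{d_jp_j}{\mu_j}=d(d+1).
\end{equation}

In both parts the constant value of the $\eps$-function can be taken to be $c_\alpha$.
\end{Theorem}

The identity \eqref{FT} consists of $d$ equations, and \eqref{one} is the first of them: it compares the coefficients of $x^{d-1}$ (see \cite[Lemma 3.3]{FT}). For every base it has a $(k-1)$-dimensional set of solutions. For instance, over $\Omega_I(2,2)\times\B^1$ no multiple of any $g(\mu)$ is balanced, by Theorem \ref{Th:FT}. Part $(i)$ gives balanced metrics for every $\mu$, and part $(ii)$ gives balanced metrics approximating $g(\mu)$ along the curve $16/\mu_1+2/\mu_2=30$. Part $(i)$ also holds over bounded homogeneous bases (Remark \ref{hom}).

The method needs no symmetry, and it answers the questions of Engli\v{s} for large $\alpha$, apart from uniqueness in dimension one.

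\begin{Theorem}\label{Th:B}
Let $D\subset\C^n$ be a bounded strictly pseudoconvex domain with $C^\infty$ boundary.

$(i)$ The potential $\phi_{KE}$ is a limit of balanced potentials. For every large $\alpha$ there is a complete metric $g_\varphi$ with
\begin{equation}\label{norm}
\eps_\alpha(\varphi)\equiv c_\alpha,\qquad e^{-\varphi}\asymp\mathrm{dist}(\cdot,\partial D).
\end{equation}

$(ii)$ If $n\ge2$, then for every large $\alpha$ there is a family of pairwise distinct complete metrics satisfying \eqref{norm}, indexed by the Hilbert cube $[0,1]^{\mathbb N}$.
\end{Theorem}

\begin{Remark}
Unlike the metrics in Theorem \ref{Th:FT}, ours are not explicit, and neither is the lower bound for $\alpha$. We do not know whether existence holds for all $\alpha>n$.
\end{Remark}

\begin{Remark}
The construction of approximate solutions follows Donaldson \cite{Do}. In place of his finite dimensional argument, we construct a right inverse of the linearized equation in weighted H\"older spaces. The role of the Berezin transform in this linearization is known in the compact case; see Fine \cite{Fi} and Ioos \cite{Io}. The idea of combining an approximation property with a smoothing property comes from the two-grid method of numerical analysis (Hackbusch \cite{Ha}).
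\end{Remark}

Section 2 describes how the $\eps$-function varies with the potential. Section 3 treats the linearized equation and proves a general existence theorem. Sections 4 and 5 deduce Theorems \ref{Th:A} and \ref{Th:B} from it.

\section{The $\eps$-function for metrics of bounded geometry}

Fix a smooth potential $\phi$ on $D$, and write $g=g_\phi$, $\Delta_\varphi=\varphi^{i\bar j}\partial_i\partial_{\bar j}$ and $\Delta=\Delta_\phi$. The letters $c,C$ denote positive constants. In Sections 2 and 3 we assume the following.

\begin{itemize}
\item[(H1)] There are holomorphic embeddings $\psi_x:\B^n\to D$ with $\psi_x(0)=x$ such that, uniformly in $x\in D$, the metrics $\psi_x^*g$ are equivalent to the Euclidean metric and bounded in every $C^j$.
\item[(H2)] There is a $C^2$ function $\rho:D\to(0,1]$ with $|\nabla\rho|\le C\rho$ and $\Delta\rho\le-c\rho$.
\end{itemize}

By (H1), $g$ is complete, its injectivity radius is positive, and its curvature is bounded with all derivatives. Let $\delta(x,y)$ be its distance. Then $\rho(y)\le\rho(x)e^{C\delta(x,y)}$. For real $s\ge0$ and $0\le\theta\le1$, let $C^s_\theta$ be the weighted H\"older space with norm
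$$\|u\|_{s,\theta}=\sup_x\rho(x)^{-\theta}\|u\circ\psi_x\|_{C^s(\frac12\B^n)}.$$
For integer $s$ this is equivalent to $\sup\rho^{-\theta}\sum_{j\le s}|\nabla^ju|$. We write $\|u\|_s$ when $\theta$ is fixed. Interpolation on a Euclidean ball gives, for $0<t<1$,
\begin{equation}\label{interp}
\|u\|_{(1-t)s+ts',\,(1-t)\theta+t\theta'}\le C\|u\|_{s,\theta}^{1-t}\|u\|_{s',\theta'}^{t}.
\end{equation}

We always put $h=\alpha^{-1/2}$ and take $h$ small. By volume comparison, for fixed $c,C,j$,
\begin{equation}\label{int}
h^{-2n}\int_D\big(1+\delta(x,y)/h\big)^je^{-c\delta(x,y)/h+C\delta(x,y)}dV_\phi(y)=O(1)
\end{equation}
uniformly in $x$ and $h$.

A \emph{bounded family} is a set of potentials $\varphi$ such that $\varphi-\phi$ is bounded in $C_b^\infty=C_b^\infty(g)$ and $g_\varphi\ge g/2$. We view $e^{-\alpha\varphi}$ as a Hermitian metric on the trivial line bundle. Let $P(x,y)$ be the kernel, with respect to $dV_\varphi$, of the orthogonal projection $\Pi$ onto $\mathcal H_\alpha(\varphi)$. Thus $P(x,x)=\eps_\alpha(\varphi)(x)$. Let $S_\varphi=-\Delta_\varphi\ln\det(\varphi_{i\bar j})$ be the scalar curvature.

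\begin{Theorem}[see \cite{DLM,KMM,Lu,MM}]\label{Th:K}
The following hold uniformly for $\varphi$ in a bounded family, $x,y\in D$ and $h$ small.

$(i)$ There is $c>0$ such that $|\nabla^jP(x,y)|\le C_jh^{-2n-j}e^{-c\delta(x,y)/h}$ for all $j$, with covariant derivatives in both variables.

$(ii)$ There is an asymptotic expansion $\alpha^{-n}\eps_\alpha(\varphi)\sim1+\frac12S_\varphi\alpha^{-1}+\cdots$ in powers of $\alpha^{-1}$, valid in $C_b^\infty$. Its coefficients are universal polynomials in the curvature of $g_\varphi$ and its derivatives.

$(iii)$ Use the norm and exponential map of $g_\varphi$. There are $r_0>0$ and polynomials $b_i(x,\cdot)$ on $T_xD$, of the same parity as $i$, with $b_0=1$ and with coefficient tensors bounded together with their derivatives, such that for all $m,m'$ and $|v|<r_0/h$,
$$h^{4n}|P(x,\exp_xhv)|^2=\sum_{i<m}h^ib_i(x,v)e^{-|v|^2}+O\big(h^m(1+|v|)^{-m'}\big).$$
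This may be differentiated in $x$, with $v$ moved by parallel transport.
\end{Theorem}

For manifolds of bounded geometry, $(i)$ and $(ii)$ are in Ma-Marinescu \cite{MM}; the coefficient $\frac12S_\varphi$ is due to Lu \cite{Lu}. Part $(iii)$ is the squared modulus of the expansion of Dai-Liu-Ma \cite{DLM}, in the bounded geometry form of \cite[Theorem 4.3]{KMM}. These results are stated for integer $\alpha$ on one manifold, and connectedness plays no role in them. To get the form above, take any sequences $\varphi_i$ and $\alpha_i\to\infty$, and apply them to the disjoint union of copies of $D$ with the potentials $(\alpha_i/\lfloor\alpha_i\rfloor)\varphi_i$. This union has bounded geometry, and the coefficients are homogeneous under scaling of the metric.

We want to solve $F_\alpha(\varphi)=0$, where $F_\alpha(\varphi):=\ln(\eps_\alpha(\varphi)/c_\alpha)$. By $(ii)$,
\begin{equation}\label{Fexp}
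F_\alpha(\varphi)\sim\frac{S_\varphi+n(n+1)}{2\alpha}+\sum_{j\ge2}\frac{\beta_j(\varphi)}{\alpha^j},
\end{equation}
where each $\beta_j(\varphi)$ is a smooth function of a finite jet of $g_\varphi$.

The Berezin transform $B$ has the kernel $B(x,y)=|P(x,y)|^2/P(x,x)$ with respect to $dV_\varphi$. Put
$$T=B\circ(I-h^2\Delta_\varphi).$$
Then $B1=T1=1$. Integration by parts shows that $T$ has the kernel $T(x,y)=(1-h^2\Delta_{\varphi,y})B(x,y)$, and we use this kernel to define $T$ on continuous functions. Theorem \ref{Th:K} and \eqref{int} give
\begin{equation}\label{Tker}
|\nabla^jB(x,y)|+|\nabla^jT(x,y)|\le C_jh^{-2n-j}e^{-c\delta(x,y)/h},\qquad \|Tu\|_j\le C_jh^{-j}\|u\|_0.
\end{equation}

\begin{Lemma}\label{Le:var}
Fix $\theta\in[0,1]$ and a bounded family. There is $c_0>0$ such that, for $\varphi$ in the family and $\|u\|_2,\|u'\|_2\le c_0h^2$,
$$F_\alpha(\varphi+u)=F_\alpha(\varphi)-\alpha(I-T)u+Q(u),$$
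where $Q(0)=0$ and
\begin{equation}\label{quad}
\|Q(u)-Q(u')\|_2\le Ch^{-6}(\|u\|_2+\|u'\|_2)\|u-u'\|_2.
\end{equation}
Moreover, for every integer $j\geq0$,
\begin{equation}\label{reg}
\|F_\alpha(\varphi+u)-F_\alpha(\varphi)+\alpha u\|_j\le C_jh^{-j-2}\|u\|_2.
\end{equation}
\end{Lemma}

\begin{proof}
Define $q$ by $e^{-\alpha u}dV_{\varphi+u}=(1-q)dV_\varphi$, and define $q'$ from $u'$ in the same way. Then $q$ is a smooth function of $\alpha u$ and $\ddb u$ with linear part $(\alpha-\Delta_\varphi)u$. Since $\rho\le1$, we get
\begin{equation}\label{q}
\begin{gathered}
\|q-q'\|_0\le C\alpha\|u-u'\|_2,\\
\|q-q'-(\alpha-\Delta_\varphi)(u-u')\|_0\le C\alpha^2(\|u\|_2+\|u'\|_2)\|u-u'\|_2.
\end{gathered}
\end{equation}
In particular $\sup|q|\le Cc_0$. For small $c_0$, the space $\mathcal H_\alpha(\varphi+u)$ is therefore $\mathcal H_\alpha(\varphi)$ with the inner product $\langle(I-\Pi q)\cdot,\cdot\rangle$. Its kernel is obtained by applying $(I-\Pi q)^{-1}$ to the old one. The Neumann series gives
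\begin{equation}\label{neu}
F_\alpha(\varphi+u)=F_\alpha(\varphi)-\alpha u+\ln(1+A(q)),\qquad A(q)=\sum_{i\ge1}A_i(q,\dots,q),
\end{equation}
where $A_1=B$ and in general
$$A_i(q_1,\dots,q_i)(x)=\frac1{P(x,x)}\int_{D^i}P(x,y_1)q_1(y_1)P(y_1,y_2)\cdots q_i(y_i)P(y_i,x)\,dV_\varphi^{\otimes i}.$$
Derivatives in $x$ fall only on $P(x,x)^{-1}$ and the two outer kernels. Bound the last kernel and $q_2,\dots,q_i$ by their suprema, and integrate using \eqref{int}. This yields
$$\|A_i(q_1,\dots,q_i)\|_j\le C_jh^{-j}C^i\|q_1\|_0\cdots\|q_i\|_0,$$
with $C$ independent of $i$ and $j$. So for small $c_0$ we have $|A(q)|\le\frac12$ and
$$\|A(q)-A(q')\|_j\le C_jh^{-j}\|q-q'\|_0.$$
The same bound holds for $A-B$ with the additional factor $\|q\|_0+\|q'\|_0$. By the chain rule, it also holds with that factor for $\ln(1+A)-A$. Now \eqref{quad} and \eqref{reg} follow from \eqref{q} and \eqref{neu}.
\end{proof}

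\begin{Lemma}\label{Le:dec}
If $\phi+v$ ranges over a bounded family and $|\nabla v|+|\nabla^2v|\le C\rho^\theta$, then
$$|F_\alpha(\phi+v)-F_\alpha(\phi)|\le C'\alpha\rho^\theta.$$
\end{Lemma}

\begin{proof}
The potentials $\varphi=\phi+tv$, $0\le t\le1$, form a bounded family. Lemma \ref{Le:var}, with weight exponent $0$, and $B1=1$ give
$$\frac{d}{dt}F_\alpha(\varphi)(x)=\int_DB(x,y)\big\{\alpha(v(y)-v(x))-\Delta_\varphi v(y)\big\}dV_\varphi(y).$$
The expression in braces is bounded by $C\alpha\rho(x)^\theta e^{C\delta(x,y)}$. Apply \eqref{Tker} and \eqref{int}.
\end{proof}

\section{The equation $\eps_\alpha=c_\alpha$ near a metric of constant scalar curvature}

Put
$$\cL_\varphi u:=-\frac{d}{dt}S_{\varphi+tu}\Big|_{t=0}=\Delta_\varphi^2u+\langle\mathrm{Ric}_\varphi,\ddb u\rangle.$$
Let $\Gamma$ be a group of automorphisms $\gamma$ of $D$ for which $\phi\circ\gamma-\phi$ is the real part of a holomorphic function. It may be trivial. Below, invariant means $\Gamma$-invariant. If $\varphi-\phi$ is invariant, then so is $F_\alpha(\varphi)$, and $T$ and $Q$ preserve invariance. We add two assumptions.

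\begin{itemize}
\item[(H3)] $|F_\alpha(\phi)|\le C\alpha\rho$ for all large $\alpha$.
\item[(H4)] $S_\phi=-n(n+1)$, and $\cL_\phi u=\Delta(\Delta-n-1)u$ for all invariant $u$.
\end{itemize}
Condition (H4) is automatic when $\mathrm{Ric}=-(n+1)g$.

We need three lemmas to construct a right inverse of $I-T$. The first is a standard barrier argument.

\begin{Lemma}\label{Le:G}
For $0<\theta\le1$ there is a linear operator $G$ on invariant functions such that $\cL_\phi Gf=f$ and $\|Gf\|_{s+4}\le C_s\|f\|_s$ for every noninteger $s>0$.
\end{Lemma}

\begin{proof}
By (H4) it is enough to invert $\Delta-\lambda$ for $\lambda\in\{0,n+1\}$. By (H2) and concavity, $\Delta\rho^\theta\le-c\theta\rho^\theta$. Solve $(\Delta-\lambda)u_i=f$ with zero boundary values on a smooth exhaustion $D_i$ of $D$. The maximum principle gives $|u_i|\le(c\theta)^{-1}\|f\|_0\rho^\theta$. By the Schauder estimates in the charts $\psi_x$, a subsequence converges to a solution $u$ with $\|u\|_{s+2}\le C_s\|f\|_s$.

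This is the only solution which is $O(\rho^\theta)$. Indeed, if $f=0$, the bounded function $y=u\rho^{-\theta}$ satisfies $\Delta y+C|\nabla y|\ge c\theta y$ wherever $y>0$. The Omori-Yau maximum principle gives $y\le0$, and likewise $y\ge0$.

If $f$ is invariant, the functions $u_i\circ\gamma$ solve the Dirichlet problems on $\gamma^{-1}D_i$, so they obey the same bound. Hence $u\circ\gamma=O(\rho^\theta)$, and $u\circ\gamma=u$.
\end{proof}

\begin{Lemma}\label{Le:app}
For $\varphi$ in a bounded family and $j=0,1$,
$$\|2\alpha^2(I-T)u-\cL_\varphi u\|_j\le Ch^2\|u\|_{j+6}.$$
\end{Lemma}

\begin{proof}
In the integral defining $Bu(x)$, insert a radial cutoff supported in the $g_\varphi$-ball of radius $r_0$ about $x$. By \eqref{Tker}, the discarded part is $O(h^\infty)\|u\|_0$ in $C^1_\theta$. In the remaining part put $y=\exp_xhv$. The density $B(x,y)dV_\varphi(y)$ has an expansion as in Theorem \ref{Th:K}$(iii)$, with the same parity property and with leading term $\pi^{-n}e^{-|v|^2}dm(v)$.

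Expand $u(\exp_xhv)$ in $h$ through order $2m-1$. The integral remainder and its $j$-th derivative in $x$ are $O(h^{2m}|v|^{2m}\rho(x)^\theta\|u\|_{2m+j})$. In the product of the two expansions, the terms of odd order in $h$ are odd in $v$ and integrate to zero. Removing the cutoff from the other terms costs $O(h^\infty)$. Therefore
$$\Big\|Bu-\sum_{i<m}h^{2i}B_iu\Big\|_j\le Ch^{2m}\|u\|_{2m+j},$$
where $B_0=I$ and $B_i$ is a differential operator of order at most $2i$, independent of $h$, whose coefficients are bounded with their derivatives. Apply this to $u$ with $m=3$ and to $\Delta_\varphi u$ with $m=2$. We obtain differential operators $T_1,T_2$ with
$$\|Tu-u-h^2T_1u-h^4T_2u\|_j\le Ch^6\|u\|_{j+6}.$$

To identify them, fix $\varphi$ and $u\in C_c^\infty(D)$. Lemma \ref{Le:var} and \eqref{Fexp} give two expressions for $F_\alpha(\varphi+h^{10}u)-F_\alpha(\varphi)$, namely
$$-h^8(I-T)u+O(h^{14})\qquad\text{and}\qquad-\tfrac12h^{12}\cL_\varphi u+O(h^{14}).$$
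Hence $T_1=0$ and $T_2=-\frac12\cL_\varphi$.
\end{proof}

Lemma \ref{Le:app} is useful only for functions which vary slowly on the scale $h$. A fixed high power of $T$ produces such functions.

\begin{Lemma}\label{Le:sm}
Fix $\theta$, a bounded family and $\eta>0$. There is an integer $M$ such that, for all small $h$,
$$\|T^Mf\|_j\le\eta\,h^{1/2-j}\|f\|_{1/2}\qquad(1\le j\le4).$$
\end{Lemma}

\begin{proof}
On $\C^n$ let $\kappa=(1-\sum\partial_i\partial_{\bar i})\pi^{-n}e^{-|v|^2}$, and let $\kappa_M$ be its $M$-th convolution power. We claim that for fixed $M$ and $1\le j\le4$,
\begin{equation}\label{blow}
\limsup_{h\to0}\ \sup_{\varphi,\,x,\,\|f\|_{1/2}\le1}\frac{h^{j-1/2}|\nabla^jT^Mf(x)|}{\rho(x)^{\theta}}\le C\int_{\C^n}|\nabla^j\kappa_M|\,|v|^{1/2}dm,
\end{equation}
with $C$ independent of $M$.

Take any sequence of data $(h,\varphi,x,f)$ with $h\to0$, and use the coordinates $v\mapsto\exp_xhv$ of $g_\varphi$. By Theorem \ref{Th:K}, $h^{2n}B$ converges locally uniformly to $e^{-|v-v'|^2}$. By \eqref{Tker} it converges with all derivatives. Thus the kernel of $T$, taken with respect to $dm(v')$, converges to $\kappa(v-v')$.

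Put $\tilde f=(f-f(x))/(h^{1/2}\rho(x)^\theta)$. Along a subsequence, $\tilde f$ converges locally uniformly in $v$ to a function $f_\infty$ with $|f_\infty(v)|\le C|v|^{1/2}$. On all of $D$ we have $|\tilde f|\le CW$, where $W(y)=(1+\delta(x,y)/h)e^{C\delta(x,y)}$. By \eqref{Tker}, \eqref{int} and induction,
$$h^j|\nabla^jT^i\tilde f|\le C_{i,j}W\qquad(i\ge1,\ j\ge0).$$
These bounds and the exponential decay of $T$ make the tails of the integrals uniformly small. So, by induction on $i$, $T^i\tilde f\to\kappa_i*f_\infty$ in $C^\infty_{loc}(\C^n)$. Since $T1=1$, evaluating derivatives at $v=0$ proves \eqref{blow}.

The Fourier transform of $\kappa$ is $(1+t)e^{-t}$, where $t=|\xi|^2/4$. Hence
$$\widehat{\kappa_M}(M^{-1/4}\xi)=e^{-\tau_M(t)},\qquad\tau_M(t)=M^{1/2}t-M\ln(1+M^{-1/2}t).$$
Here $\tau_M'(t)=t/(1+M^{-1/2}t)$ lies between $t/(1+t)$ and $t$, and each higher derivative is bounded independently of $M$. So these functions of $\xi$ are bounded in the Schwartz space. Consequently the right side of \eqref{blow} is $O(M^{(1/2-j)/4})$, which is small for large $M$. Finally, $\|T^Mf\|_0\le C_M\|f\|_0$ is negligible for small $h$.
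\end{proof}

\begin{Theorem}\label{Th:R}
Let $0<\theta\le1$, and let $\varphi=\phi+h^2v$, with $v$ in a bounded set of invariant functions in $C_b^\infty$. For small $h$ there is a linear operator $R$ on the invariant functions in $C^2_\theta$ with
$$(I-T)Rf=f,\qquad\|Rf\|_2\le Ch^{-7}\|f\|_2.$$
\end{Theorem}

\begin{proof}
Take $M$ from Lemma \ref{Le:sm}, with $\eta$ to be chosen, and put
$$R_0=I+T+\dots+T^{M-1}+2\alpha^2GT^M.$$
For invariant $f\in C^{1/2}_\theta$ let $y=GT^Mf$. Then $(I-T)R_0f=f+Ef$, where $Ef=2\alpha^2(I-T)y-\cL_\phi y$. The coefficients of $\cL_\varphi-\cL_\phi$ are $O(h^2)$ with all derivatives. So Lemma \ref{Le:app} gives $\|Ef\|_j\le Ch^2\|y\|_{j+6}$ for $j=0,1$. By \eqref{interp} and Lemmas \ref{Le:G} and \ref{Le:sm},
\begin{align*}
\|Ef\|_{1/2}^2&\le Ch^4\|y\|_6\|y\|_7\le Ch^4\|y\|_{11/2}\|y\|_{15/2}\\
&\le Ch^4\|T^Mf\|_{3/2}\|T^Mf\|_{7/2}\le Ch^4\|T^Mf\|_1\|T^Mf\|_4\le C\eta^2\|f\|_{1/2}^2.
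\end{align*}
The constants do not depend on $\eta$ or $M$. Fix $\eta$ so that $E$ has norm at most $\frac12$, and set $R=R_0(I+E)^{-1}$. Then $u=Rf$ solves $u=f+Tu$. By \eqref{Tker} and Lemma \ref{Le:G}, $\|u\|_0\le Ch^{-5}\|f\|_{1/2}$. Hence $\|u\|_2\le\|f\|_2+Ch^{-2}\|u\|_0\le Ch^{-7}\|f\|_2$.
\end{proof}

We can now prove the general existence theorem. The set $\cE$ in it is needed only for nonuniqueness.

\begin{Theorem}\label{Th:E}
Assume \textup{(H1)--(H4)}. Let $l\ge2$ be an integer and $m=l+15$. Let $\cE$ be a bounded set of invariant functions in $C_b^\infty$ such that $|\nabla f|\le C\rho$ for all $f\in\cE$. Then there are $\theta>0$, $\alpha_0$ and $C'$ with the following property. For all $\alpha\ge\alpha_0$ and $f\in\cE$ there is an invariant $u\in C_b^\infty$ with
$$\eps_\alpha(\phi+\alpha^{-m-1}f+u)\equiv c_\alpha,\qquad\|u\|_{l,\theta}\le C'/\alpha.$$
In particular, $\phi$ is a limit of balanced potentials, with invariant $u_\alpha$ and constant $c_\alpha$.
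\end{Theorem}

\begin{proof}
(1) Let $\mathcal A$ be the space of invariant functions in $C_b^\infty$ which are $O(\rho^\theta)$ for some $\theta>0$. By \eqref{interp}, such a function lies in $C^s_{\theta/2}$ for all $s$. Thus Lemma \ref{Le:G} solves $\cL_\phi u=e$ within $\mathcal A$. We construct $u_1,u_2,\ldots\in\mathcal A$ such that $\varphi_i=\phi+\sum_{j\le i}\alpha^{-j}u_j$ satisfies
\begin{equation}\label{formal}
F_\alpha(\varphi_i)=\alpha^{-i-2}e_i+O(\alpha^{-i-3})\quad\text{in }C_b^\infty,
\end{equation}
with $e_i$ invariant and independent of $\alpha$.

For $i=0$ this follows from \eqref{Fexp} and (H4). Suppose it holds for $i$. By (H3) and Lemma \ref{Le:dec}, $|F_\alpha(\varphi_i)|\le C\alpha\rho^\theta$ for some $\theta>0$. Hence
$$|e_i|\le C\alpha^{i+3}\rho^\theta+C\alpha^{-1}$$
for all $\alpha$ beyond some $\alpha_1$. Choosing $\alpha=\alpha_1\rho(x)^{-\theta/(i+4)}$ at each point $x$ shows that $e_i\in\mathcal A$. Take $u_{i+1}\in\mathcal A$ with $\cL_\phi u_{i+1}=2e_i$. By \eqref{Fexp}, $F_\alpha(\varphi_{i+1})$ has an expansion in powers of $\alpha^{-1}$, and it differs from $F_\alpha(\varphi_i)$ by $-\frac12\alpha^{-i-2}\cL_\phi u_{i+1}+O(\alpha^{-i-3})$. This gives \eqref{formal} for $i+1$.

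(2) Put $\varphi=\varphi_m+\alpha^{-m-1}f$. By \eqref{Fexp} and \eqref{formal}, $\|F_\alpha(\varphi)\|_{2l,0}\le C\alpha^{-m-2}$. Interpolation gives $|\nabla^2f|\le C\rho^{1/2}$. Choose $\theta\in(0,\frac14]$ with $u_1,\dots,u_m\in C^l_{2\theta}$. Then (H3) and Lemma \ref{Le:dec} give $\|F_\alpha(\varphi)\|_{0,2\theta}\le C\alpha$. By \eqref{interp},
$$\|F_\alpha(\varphi)\|_{l,\theta}\le Ch^{m+1},$$
uniformly in $f\in\cE$. We keep this $\theta$ from now on.

(3) Consider the map $v\mapsto h^2R\big(F_\alpha(\varphi)+Q(v)\big)$ on the invariant functions with $\|v\|_2\le h^{12}$. By Theorem \ref{Th:R} and \eqref{quad}, its Lipschitz constant is $O(h^{2-7-6+12})=O(h)$. Its value at $0$ has norm $O(h^{m-4})$, and $m-4\ge13$. For small $h$ it therefore has a fixed point $v$, with $\|v\|_2\le Ch^{m-4}$. Lemma \ref{Le:var} gives $F_\alpha(\varphi+v)=0$.

Now \eqref{reg} reads $\|\alpha v-F_\alpha(\varphi)\|_j\le C_jh^{-j-2}\|v\|_2$. So $v\in C_b^\infty$ and $\|v\|_l\le Ch^{m-4-l}=Ch^{11}$. The function $u=\varphi_m-\phi+v$ has the required properties.

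For the last assertion take $\cE=\{0\}$. Choose an increasing sequence $\alpha_{(l)}\to\infty$ such that, for $\alpha\ge\alpha_{(l)}$, the solution built for $l$ exists and has $\|u\|_{l,0}\le1/l$. Use that solution for $\alpha_{(l)}\le\alpha<\alpha_{(l+1)}$.
\end{proof}

\section{The proof of Theorem \ref{Th:A}}

The squeezing function $s_D(x)$ is the supremum of the numbers $s<1$ for which there is an injective holomorphic map $f$ on $D$ with
\begin{equation}\label{sq}
f(x)=0,\qquad s\B^n\subset f(D)\subset\B^n.
\end{equation}
The next lemma will give (H1) and (H3) for $\phi_{KE}$. Its first part is due to Yeung \cite{Ye}.

\begin{Lemma}\label{Le:KE}
Let $D$ be a bounded pseudoconvex domain with $s_D>s_0>0$, and let $\phi=\phi_{KE}$.

$(i)$ Condition \textup{(H1)} holds, and $|v|_g\asymp\|df(v)\|$ on $T_xD$, uniformly for all $f$ as in \eqref{sq} with $s\ge s_0$.

$(ii)$ For large $\alpha$ we have $|F_\alpha(\phi)|\le C\alpha(1-s_D)$.
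\end{Lemma}

\begin{proof}
Let $\phi'$ be the K\"ahler-Einstein potential of $f(D)$. That of $s\B^n$ is
$$\phi_s(z)=-\ln(1-\|z\|^2/s^2)-\tfrac{2n}{n+1}\ln s.$$
The Schwarz lemmas for volume forms and for metrics \cite{MY,Ya} give
\begin{equation}\label{schw}
\phi'\ge\phi_1,\quad g_{\phi'}\ge cg_{\phi_1}\quad\text{on }f(D),\qquad\phi'\le\phi_s\quad\text{on }s\B^n.
\end{equation}
Since $\det(\phi'_{i\bar j})=e^{(n+1)\phi'}$, on $\frac34s_0\B^n$ the function $\phi'$ is bounded and its complex Hessian is bounded above and below. The Evans-Krylov and Schauder estimates bound all its derivatives on $\frac12s_0\B^n$. This proves $(i)$.

By \eqref{Fexp}, $F_\alpha(\phi)$ is bounded. So in $(ii)$ we may assume $\eta:=1-s^2<1/100$. Up to a constant, $\phi\circ f^{-1}=\phi'+H$, with $H$ pluriharmonic and $H(0)=0$. Put $\beta=\alpha-n-1$. Then
$$\eps_\alpha(\phi)(x)=e^{-\alpha\phi'(0)}\sup_p\frac{|p(0)|^2}{\|p\|^2},\qquad\|p\|^2=\pi^{-n}\int_{f(D)}|p|^2e^{-\beta\phi'-\alpha H}dm,$$
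where $p$ runs over holomorphic functions. On $s\B^n$ write $e^{\alpha H}=|\sigma|^2$, with $\sigma$ holomorphic and $\sigma(0)=1$. By \eqref{schw} and the mean value inequality for $p/\sigma$,
$$\|p\|^2\ge|p(0)|^2\pi^{-n}\int_{s\B^n}e^{-\beta\phi_s}dm=|p(0)|^2e^{-\alpha\phi_s(0)}/c_\alpha.$$
As $\phi'(0)\ge0$, this gives $F_\alpha(\phi)(x)\le\alpha\phi_s(0)\le C\alpha\eta$.

For the lower bound take a cutoff $\chi$, a function of $(1-\|z\|^2)/\eta$, equal to $1$ where $1-\|z\|^2\ge3\eta$ and to $0$ where $1-\|z\|^2\le2\eta$. By \eqref{schw}, $|\overline\partial\chi|_{g_{\phi'}}\le C$ and $\|\chi\sigma\|^2\le1/c_\alpha$. H\"ormander's $L^2$ estimate on $f(D)$ gives $y$ with
$$\overline\partial y=\sigma\overline\partial\chi,\qquad\|y\|^2\le C(3\eta)^\beta.$$
On $\frac12\B^n$ the function $y$ is holomorphic and $\phi'\le1$, so $|y(0)|^2\le Ce^\beta\|y\|^2$. For large $\alpha$, independently of $\eta$, both $|y(0)|^2$ and $c_\alpha\|y\|^2$ are at most $\eta^2$. Taking $p=\chi\sigma-y$ yields
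$$F_\alpha(\phi)(x)\ge-\alpha\phi_s(0)+2\ln\frac{1-\eta}{1+\eta}\ge-C\alpha\eta.$$
Finally let $s\to s_D(x)$.
\end{proof}

Now let $D=\Omega^{\B^{d_0}}(\mu)$. It is bounded, pseudoconvex and contractible. Put
$$X=\|w\|^2/N(z),\qquad\rho=(1-X)^{1/2}.$$
Let $\Gamma_0$ be the group generated by the unitary maps in $w$ and the lifts to $D$ of the automorphisms of the $\Omega_j$ (see \cite[Lemma 2.1]{FT}). It preserves $X$ and changes $\Phi$ by real parts of holomorphic functions. It moves each point to one of the points
$$x_t=(0,(t,0,\dots,0)),\qquad0\le t<1.$$

The function $N_j^{-p_j}$ is the Bergman kernel of $\Omega_j$, normalized to be $1$ at the origin. It is thus $1$, plus a positive definite Hermitian form, plus squared moduli of homogeneous polynomials of higher degree. After a linear change of each $z_j$ we therefore have, on the bounded set $\Omega$,
\begin{equation}\label{N}
N(z)=1-\|z\|^2+Z(z),\quad Z(z)=O(\|z\|^3),\qquad N(z)\le1-c\|z\|^2.
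\end{equation}

\begin{Lemma}\label{Le:CH}
We have $\inf s_D>0$ and $1-s_D\le C\rho$. Both $\phi_{KE}$ and $\Phi$ satisfy \textup{(H1)} and \textup{(H2)} with this $\rho$.
\end{Lemma}

\begin{proof}
By invariance it suffices to work at the points $x_t$. Write $\zeta=(z,w_2,\dots,w_{d_0})$ and
$$\Psi_t(\zeta,w_1)=\Big(\frac{\sqrt{1-t^2}\,\zeta}{1-tw_1},\frac{w_1-t}{1-tw_1}\Big).$$
This map is biholomorphic near $\overline D$, sends $x_t$ to $0$, and satisfies
$$1-\|\Psi_t\|^2=\frac{(1-t^2)(1-\|\zeta\|^2-|w_1|^2)}{|1-tw_1|^2}.$$
By \eqref{N}, $|1-tw_1|\ge\max\{1-t,c\|\zeta\|^2\}$ on $\overline D$. At a point of $\partial D$, either $\|w\|^2=N(z)$, or $z\in\partial\Omega$ and $\|\zeta\|\ge c$. In both cases $\big|1-\|\zeta\|^2-|w_1|^2\big|\le C\|\zeta\|^3$. Therefore
$$\big|1-\|\Psi_t\|^2\big|\le C(1-t)^{1/2}\quad\text{on }\partial D.$$
So for $t$ near $1$, $\Psi_t(D)$ lies between the balls of radii $1\pm C(1-t)^{1/2}$ about $0$. For the other $t$ it lies between two fixed balls. This proves the claims about $s_D$, and Lemma \ref{Le:KE} gives (H1) for $\phi_{KE}$.

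Regard $Z$ as a function of $\zeta$. In the coordinates $(\xi,\eta)=\Psi_t$, the metric $g(\mu)$ has the potential
$$-\ln\bigg(1-\|\xi\|^2-|\eta|^2+\frac{|1+t\eta|^2}{1-t^2}\,Z\Big(\frac{\sqrt{1-t^2}\,\xi}{1+t\eta}\Big)\bigg).$$
As $t\to1$ it converges in $C^\infty(\frac12\B^n)$ to the potential of the ball. Together with compactness for the other $t$, this gives (H1) for $\Phi$.

At $x_t$ the metric $g(\mu)$ equals
\begin{equation}\label{gxt}
\|d\Psi_t\|^2=\frac{\|d\zeta\|^2}{1-t^2}+\frac{|dw_1|^2}{(1-t^2)^2}.
\end{equation}
By Lemma \ref{Le:KE}, the K\"ahler-Einstein metric is uniformly equivalent to it. At the same point $\partial X=t\,dw_1$, and the complex Hessian of $X$ is $t^2\|dz\|^2+\|dw\|^2$. Thus $|\nabla\rho|\le C\rho$ for both metrics, and as Hermitian forms
$$-\frac{\ddb\rho}{\rho}=\frac{t^2\|dz\|^2+\|dw\|^2}{2(1-t^2)}+\frac{t^2|dw_1|^2}{4(1-t^2)^2}\ge\frac{|dw_1|^2}{4(1-t^2)^2}.$$
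Taking traces gives (H2).
\end{proof}

\begin{proof}[The proof of Theorem \ref{Th:A}]
$(i)$ Take $\phi=\phi_{KE}$ and $\Gamma=\mathrm{Aut}(D)$. This is allowed because $\phi\circ\gamma-\phi=-\frac2{n+1}\ln|\det\gamma'|$ and $D$ is simply connected. Lemmas \ref{Le:KE} and \ref{Le:CH} give (H1)--(H3), and (H4) is automatic. Theorem \ref{Th:E} applies.

$(ii)$ We use two formulas of Feng-Tu \cite[Lemma 2.2 and Theorem 3.1]{FT}:
\begin{equation}\label{two}
\det(\Phi_{i\bar j})=Ce^{(n+1)\Phi}\prod_{j=1}^kN_j^{\mu_j(d+1)-p_j},\qquad\eps_\alpha(\Phi)=\sum_{j=0}^d\sigma_j(1-X)^{d-j}(\alpha-n)_{j+d_0}.
\end{equation}
The second holds for large $\alpha$, with constants $\sigma_j$ independent of $\alpha$ and $\sigma_d=1$. Put $\lambda_j=d+1-p_j/\mu_j$. The first formula and \eqref{gxt} give
\begin{equation}\label{ric}
\mathrm{Ric}+(n+1)g(\mu)=\sum_j\lambda_j\|dz_j\|^2\ \text{ at }x_t,\qquad S_\Phi=-n(n+1)+(1-X)\sum_jd_j\lambda_j.
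\end{equation}
Condition \eqref{one} says that $\sum d_j\lambda_j=0$.

Suppose $\Phi$ is a limit of balanced potentials. Along a sequence $\alpha\to\infty$, the potentials $\Phi+u_\alpha$ form a bounded family. By \eqref{Fexp}, the constants $2\alpha F_\alpha(\Phi+u_\alpha)$ converge to $S_\Phi+n(n+1)$. So $S_\Phi$ is constant, and \eqref{ric} gives \eqref{one}.

Conversely, assume \eqref{one}, and take $\phi=\Phi$ and $\Gamma=\Gamma_0$. Lemma \ref{Le:CH} gives (H1) and (H2). Since $(\alpha-n)_n=c_\alpha$, formula \eqref{two} gives $F_\alpha(\Phi)=O((1-X)/\alpha)$, hence (H3). An invariant function satisfies $u(z,w)=u(0,w/\sqrt{N(z)})$. By \eqref{N}, the $z$-block of its complex Hessian at $x_t$ is a scalar matrix $aI_d$. Hence
$$\langle\mathrm{Ric}+(n+1)g(\mu),\ddb u\rangle(x_t)=a(1-t^2)^2\sum_jd_j\lambda_j=0.$$
Together with \eqref{ric} and invariance, this is (H4). Theorem \ref{Th:E} finishes the proof.
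\end{proof}

\begin{Remark}\label{hom}
Let the $\Omega_j\ni0$ be any bounded homogeneous domains, with Bergman kernels $K_j$, and let $s_j>0$. Then part $(i)$ holds for $D=\{\|w\|^2\prod K_j(z_j,\overline{z_j})^{s_j}<1\}$. Indeed, $\Omega_j$ is contractible and pseudoconvex, and $K_j$ has no zeros (see \cite{IK}). Multiplying $w$ by a holomorphic function brings $D$ to the form $\|w\|^2<N(z)$ with
$$N(z)=\prod_j\bigg(\frac{|K_j(z_j,0)|^2}{K_j(z_j,\overline{z_j})K_j(0,0)}\bigg)^{s_j}.$$
Automorphisms $\gamma_j$ of the $\Omega_j$ lift by $w\mapsto\prod(\det\gamma_j')^{s_j}w$. The Taylor series of $\ln N$ has no purely holomorphic or antiholomorphic terms, which gives the expansion in \eqref{N}. A linear function $\ell$ with $|\ell|\le1$ on $\Omega_j$ is a contractive multiplier of the Bergman space. Positivity of its Pick matrix at $0$ and $z_j$ bounds the quotient above by $1-|\ell(z_j)|^2$, which gives the inequality in \eqref{N}. The proof of $(i)$ used nothing else.
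\end{Remark}

\section{The proof of Theorem \ref{Th:B}}

$(i)$ Let $r$ be a defining function of $D$ which is smooth and strictly plurisubharmonic near $\overline D$, with $r\ge-1$. Put $\rho=(-r)^{1/2}$. Forn\ae ss and Wold \cite{FW} proved that $1-s_D\le C\rho$. (For $n=1$ this also follows from the boundary regularity of Riemann maps.) Since $s_D(x)\ge\mathrm{dist}(x,\partial D)/\mathrm{diam}\,D$, we get $\inf s_D>0$. Lemma \ref{Le:KE} now gives (H1) and (H3) for $\phi=\phi_{KE}$.

For $f$ as in \eqref{sq}, the Kobayashi length of $v\in T_xD$ lies between $\|df(v)\|$ and $\|df(v)\|/s$. So $g$ is equivalent to the Kobayashi metric. The boundary estimate for the latter (see Graham \cite{Gr}) gives
\begin{equation}\label{gra}
|v|_g^2\asymp\frac{\|v\|^2}{|r|}+\frac{|\partial r(v)|^2}{r^2}.
\end{equation}
It follows that $|\nabla\rho|\le C\rho$ and
$$-\frac{\rho_{i\bar j}}{\rho}=\frac{r_{i\bar j}}{2|r|}+\frac{r_ir_{\bar j}}{4r^2}\ge c\,g_{i\bar j}.$$
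This gives (H2), so Theorem \ref{Th:E} applies with $\Gamma$ trivial. By \eqref{gra}, $e^{(n+1)\phi}=\det(g_{i\bar j})\asymp|r|^{-n-1}$. The potentials of Theorem \ref{Th:E} differ from $\phi$ by bounded functions, so they satisfy \eqref{norm}. Their metrics are equivalent to $g$, hence complete.

\smallskip
$(ii)$ Let $p\in\partial D$ be a point farthest from the origin. Choose real functions $f_j\in C_c^\infty(\C^n)$, $j\ge1$, with disjoint supports and $\|f_j\|_{C^j}\le2^{-j}$. We require that none vanishes identically on $\partial D$, and that all vanish on a fixed neighbourhood $U$ of $p$. Put
$$\cE=\Big\{\sum_jt_jf_j:0\le t_j\le1\Big\}.$$
The charts $\psi_x$ are uniformly bounded holomorphic maps, so $\cE$ is bounded in $C_b^\infty$ by the Cauchy estimates. By \eqref{gra}, $|\nabla f|\le C\rho$ for $f\in\cE$. Apply Theorem \ref{Th:E} with $l=2$. For each large $\alpha$ and every $f\in\cE$, we obtain a potential $\varphi_f$ of a complete metric satisfying \eqref{norm}. Moreover $\varphi_f-\phi$ extends continuously to $\overline D$, with boundary values $\alpha^{-18}f$.

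Suppose $\varphi_f$ and $\varphi_{f'}$ define the same metric. Then $H=\varphi_f-\varphi_{f'}$ is pluriharmonic on $D$, continuous on $\overline D$, and zero on $U\cap\partial D$. Since $n\ge2$, there is a vector $v\ne0$ Hermitian orthogonal to $p$. As $\overline D$ lies in the closed ball of radius $\|p\|$, the line $x+\C v$ meets $\overline D$ only inside $U$ when $x\in D$ is close to $p$. The maximum principle on this slice gives $H(x)=0$. Thus $H$ vanishes on an open set, hence on $D$ by real analyticity. So $f=f'$ on $\partial D$, and $f$ and $f'$ have the same parameters $(t_j)$. \qed

\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}
\bibitem{AL} Arezzo, C., Loi, A.: Moment maps, scalar curvature and quantization of K\"ahler manifolds. Comm. Math. Phys. \textbf{246}, 543-559 (2004)
\bibitem{BFST} Bi, E., Feng, Z., Su, G., Tu, Z.: Rawnsley's $\varepsilon$-function on some Hartogs type domains over bounded symmetric domains and its applications. arXiv:1811.04703
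\bibitem{BFT} Bi, E., Feng, Z., Tu, Z.: Balanced metrics on the Fock-Bargmann-Hartogs domains. Ann. Global Anal. Geom. \textbf{49}, 349-359 (2016)
\bibitem{BEY} Bommier-Hato, H., Engli\v{s}, M., Youssfi, E.-H.: Bergman kernels, TYZ expansions and Hankel operators on the Kepler manifold. J. Funct. Anal. \textbf{271}, 264-288 (2016)
\bibitem{CY} Cheng, S.Y., Yau, S.T.: On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation. Comm. Pure Appl. Math. \textbf{33}, 507-544 (1980)
\bibitem{DLM} Dai, X., Liu, K., Ma, X.: On the asymptotic expansion of Bergman kernel. J. Differential Geom. \textbf{72}, 1-41 (2006)
\bibitem{Do} Donaldson, S.: Scalar curvature and projective embeddings, I. J. Differential Geom. \textbf{59}, 479-522 (2001)
\bibitem{En} Engli\v{s}, M.: Weighted Bergman kernels and balanced metrics. RIMS Kokyuroku \textbf{1487}, 40-54 (2006)
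\bibitem{FT} Feng, Z., Tu, Z.: Balanced metrics on some Hartogs type domains over bounded symmetric domains. Ann. Global Anal. Geom. \textbf{47}, 305-333 (2015); arXiv:1411.5232
\bibitem{Fi} Fine, J.: Quantization and the Hessian of Mabuchi energy. Duke Math. J. \textbf{161}, 2753-2798 (2012)
\bibitem{FW} Forn\ae ss, J.E., Wold, E.F.: An estimate for the squeezing function and estimates of invariant metrics. Complex Analysis and Geometry, Springer Proc. Math. Stat. \textbf{144}, 135-147 (2015)
\bibitem{Gr} Graham, I.: Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\C^n$ with smooth boundary. Trans. Amer. Math. Soc. \textbf{207}, 219-240 (1975)
\bibitem{Ha} Hackbusch, W.: Multi-Grid Methods and Applications. Springer, Berlin (1985)
\bibitem{Io} Ioos, L.: Anticanonically balanced metrics on Fano manifolds. arXiv:2006.05989
\bibitem{IK} Ishi, H., Kai, C.: The representative domain of a homogeneous bounded domain. Kyushu J. Math. \textbf{64}, 35-47 (2010)
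\bibitem{KMM} Kordyukov, Y.A., Ma, X., Marinescu, G.: Generalized Bergman kernels on symplectic manifolds of bounded geometry. Comm. Partial Differential Equations \textbf{44}, 1037-1071 (2019)
\bibitem{LM} Loi, A., Mossa, R.: Berezin quantization of homogeneous bounded domains. Geom. Dedicata \textbf{161}, 119-128 (2012)
\bibitem{LZ} Loi, A., Zedda, M.: Balanced metrics on Cartan and Cartan-Hartogs domains. Math. Z. \textbf{270}, 1077-1087 (2012)
\bibitem{Lu} Lu, Z.: On the lower order terms of the asymptotic expansion of Tian-Yau-Zelditch. Amer. J. Math. \textbf{122}, 235-273 (2000)
\bibitem{MM} Ma, X., Marinescu, G.: Exponential estimate for the asymptotics of Bergman kernels. Math. Ann. \textbf{362}, 1327-1347 (2015)
\bibitem{MY} Mok, N., Yau, S.T.: Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions. Proc. Sympos. Pure Math. \textbf{39}, Part 1, 41-59 (1983)
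\bibitem{SS} Sun, J., Sun, S.: An infinite dimensional balanced embedding problem I: existence. arXiv:2309.01097
\bibitem{Ya} Yau, S.T.: A general Schwarz lemma for K\"ahler manifolds. Amer. J. Math. \textbf{100}, 197-203 (1978)
\bibitem{Ye} Yeung, S.K.: Geometry of domains with the uniform squeezing property. Adv. Math. \textbf{221}, 547-569 (2009)
\end{thebibliography}

\end{document}
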